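# Reed's Bound for Online List Coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online list coloring, in which the lists are revealed one color at a time. Reed conjectured that a graph with maximum degree $\Delta$ and clique number $\omega$ can be colored with $\lceil(\Delta+1+\omega)/2\rceil$ colors. He proved this when $\omega\ge(1-\varepsilon)(\Delta+1)$, for a constant $\varepsilon>0$, and deduced that $\lceil(1-\varepsilon)(\Delta+1)+\varepsilon\omega\rceil$ colors suffice for every graph. We prove both statements for online list coloring. To our knowledge, no earlier online bound saves a number of colors linear in $\Delta+1-\omega$.

The main ingredient is a deterministic rule for the dense parts of the graph. It reserves a small part of each near-clique, and lets a reserved vertex move out of turn only when many others profit from it. We treat the sparse part with random coins, which we then remove by a local lemma that tolerates an adaptive opponent.

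## 1 Introduction

In online list coloring (also known as painting), two players, Lister and Painter, are given a graph $G$ and an integer $t$. In each round Lister marks a nonempty set of uncolored vertices, and Painter colors an independent subset of it. Lister wins if a vertex is still uncolored after the round in which it receives its $t$-th mark. Painter wins if all vertices get colored. The *paint number* $\chi_P(G)$, introduced by Schauz [18] and Zhu [21], is the least $t$ for which Painter can force a win. Lister may reveal fixed lists color by color, and Painter may always choose a maximal independent set. Hence
$$\omega\le\chi\le\chi_\ell\le\chi_P\le\Delta+1,$$
where $\chi$ is the chromatic number and $\chi_\ell$ the list chromatic number.

Reed [17] conjectured that $\chi$ is at most the rounded-up average of the two outer terms. He proved this when $\omega\ge(1-\varepsilon)(\Delta+1)$, and concluded that every graph satisfies $\chi\le\lceil(1-\varepsilon)(\Delta+1)+\varepsilon\omega\rceil$. Delcourt and Postle [6] extended the latter bound to $\chi_\ell$. These proofs first find a good partial coloring by the Lovász Local Lemma and then complete it. Painter cannot proceed in this way. She does not know the lists, and Lister can use up the list of one vertex before he touches its neighbors.

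In this paper we show that both of Reed's theorems nevertheless hold online. There is an absolute constant $\varepsilon>0$ such that
$$\chi_P\le\Big\lceil\frac{\Delta+1+\omega}{2}\Big\rceil\quad\text{whenever }\omega\ge(1-\varepsilon)(\Delta+1),$$
and $\chi_P\le\lceil(1-\varepsilon)(\Delta+1)+\varepsilon\omega\rceil$ for all graphs (Theorem 8).

### 1.1 Further related work

For ordinary coloring and large $\Delta$, Reed's constant was improved by Bonamy, Perrett and Postle [3] and by Hurley, de Joannis de Verclos and Kang [12]. Offline bounds do not pass to painting automatically, since $\chi_P-\chi_\ell$ can be arbitrarily large [7].

Hladký, Král' and Schauz [11] proved Brooks' theorem for painting, and Kierstead and Rabern [13] proved an Ore-degree version. These results save one color. Cranston and Rabern [5] posed the online version of the Borodin–Kostochka conjecture, which concerns a second color. See [8] for its analogue in correspondence coloring.

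Larger savings were known under stronger hypotheses. Bernshteyn and Lee [2] save $\Omega(\sqrt\Delta)$ colors when the chromatic number is bounded or the girth is at least five. Bradshaw and Zeng [4] show that $\chi_P\le(1-\frac1{4\chi+1})\Delta+2$. Our saving is linear in $\Delta$ already when $\omega\le0.99\Delta$, and it does not depend on $\chi$.

### 1.2 Outline of the techniques

Suppose that $t=\Delta+1-k$. A vertex makes a saving when it loses a neighbor without paying a mark for it. After $k$ savings it can be colored greedily. Following Reed, we split the graph into near-cliques and sparse vertices, and we pair up nonadjacent vertices inside each near-clique.

A near-clique causes no trouble if it advances in every round in which it is marked. It fails to advance when vertices colored outside it block all of its marked vertices. We cannot give every near-clique priority over all of its neighbors. Instead, we reserve a small subset of each near-clique, such that few edges join different reserved sets. When a reserved set is about to be blocked, we interrupt the round and color one of its vertices.

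The key observation is that no outside vertex sees nearly all of a reserved set. At an interruption, a constant fraction of the set is therefore already unmarked or blocked, and most of these vertices make a saving. As a result there are only $O(k)$ interruptions before the unreserved vertices are out of danger.

Among the sparse vertices we let a few random vertices go first, and after them we prefer those with the most marks. To defeat a vertex $v$, Lister must then mark its neighbors many times. He either marks them without $v$, or he marks many nonadjacent pairs of them together with $v$. In both cases the random vertices are likely to produce savings for $v$.

Finally, we turn these local guarantees into one winning strategy. Harvey, Srivastava and Vondrák [10, Section 4.1] prove Shearer's form of the local lemma [20] by fixing one variable at a time. We adapt their argument to a game in which an opponent moves between the steps. A different local lemma for games was given by Pegden [16].

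### 1.3 Relation to Reed's conjecture

We do not prove Reed's bound for the paint number of all graphs, which would imply Reed's conjecture. In the range that we cover, the weight $1/2$ on $\omega$ is best possible (Appendix B). Our $\varepsilon$ is very small, and we do not claim that the strategy can be computed efficiently.

## 2 Overview

Let $0\le k\le\varepsilon\Delta$ be integers, and let $G$ have maximum degree at most $\Delta$ and clique number at most $\Delta+1-2k$. We show that Painter wins with $t=\Delta+1-k$. We say that a vertex *fails* if it stays uncolored in $t$ rounds in which it is marked.

We use the constants
$$\beta=10^{-5},\qquad \xi=10^{-14},\qquad \sigma=\xi^2/20,\qquad \lambda=\sigma^2\xi^4/40,\qquad \kappa=\lambda/8,$$
and we take $\varepsilon\le\kappa/200$ sufficiently small. The case $k=0$ is the greedy bound. So we assume $k\ge1$, which makes $\Delta\ge1/\varepsilon$ as large as we need.

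We also assume that $G$ is $\Delta$-regular. To achieve this, repeatedly take two copies of the graph and join the two copies of each vertex of degree less than $\Delta$. The new edges lie in no triangle, and a winning strategy restricts to subgraphs.

### 2.1 Dense sets and units

A vertex is *sparse* if its neighborhood contains at least $\xi^2\Delta^2$ nonadjacent pairs. The next lemma is a form of Reed's decomposition [17, 15]. We include a proof in Appendix A.

**Lemma 1.** *The vertices can be partitioned into a set $S$ of sparse vertices and* dense sets *$K$ with the following properties.*

1. *$(1-\xi)\Delta\le|K|\le(1+\xi)\Delta$.*
2. *Every vertex in $K$ has at least $0.7\Delta$ neighbors in $K$. Every other vertex has at most $0.755\Delta$.*
3. *All but at most $4\xi\Delta$ vertices of $K$ are* typical, *meaning that they have at most $2\xi\Delta$ neighbors outside $K$.*

A typical vertex has at most $3\xi\Delta$ non-neighbors in its dense set. The bound on the clique number enters only through the following lemma.

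**Lemma 2.** *Each dense set $K$ has a partition into* units, *which are single vertices or nonadjacent pairs, and a number $q_K\in\{0\}\cup[1,\infty)$, such that:*

1. *There are at most $t-q_K/2$ units, and at most $\lceil3\xi\Delta\rceil$ of them are pairs.*
2. *At least $0.99\Delta$ vertices of $K$ are* eligible, *meaning that they are typical, unpaired, and have at most $q_K$ neighbors outside $K$.*

*Proof.* Let $H$ be the complement of $G[K]$. If $H$ has a matching of size $\lceil3\xi\Delta\rceil$, take its edges as the pairs and put $q_K=2\xi\Delta$. There are at most $\Delta-2\xi\Delta\le t-q_K/2$ units, and all typical unpaired vertices are eligible.

Otherwise take as pairs the edges of a maximum matching of $H$, and let $m$ be their number. Let $O$ be the set of unpaired vertices, which is independent in $H$. Let $X$ be the set of paired vertices with at least two $H$-neighbors in $O$, and let $X'$ be the set of their partners.

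An $H$-edge from $X'$ to $O$ would give an augmenting path of length three. An $H$-edge inside $X'$ would give one of length five. Thus $O\cup X'$ is a clique of $G$, and
$$|K|-2m+|X|\le\Delta+1-2k.$$
With $q_K=\Delta+1-|K|+|X|$, this reads $|K|-m\le t-q_K/2$.

At most $2m$ vertices of $O$ have an $H$-neighbor outside $X$. Every other vertex of $O$ has at least $|K|-1-|X|$ neighbors in $K$, and hence at most $q_K$ outside. So at least $|K|-4m-4\xi\Delta\ge0.99\Delta$ vertices are eligible. In particular, the integer $q_K$ is nonnegative. ∎

### 2.2 Reserved vertices

Let $S_1$ consist of the vertices of $S$ with at least $\kappa\Delta$ neighbors outside $S$, and let $S_0=S\setminus S_1$. Put $\rho=\lceil0.95\beta\Delta\rceil$. We prove the following lemma in Section 3.

**Lemma 3.** *Each dense set $K$ contains a set $R_K$ of $\rho$ eligible vertices such that, with $R=\bigcup_K R_K$:*

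1. *Every vertex of $R_K$ has at most $q_K/250$ neighbors in $R\setminus K$.*
2. *Every vertex outside $K$ has at most $0.8\rho$ neighbors in $R_K$. If it lies in another dense set, it has at most $0.4\rho$.*
3. *Every vertex of $S_1$ has at least $k$ neighbors outside $S\cup R$.*

The vertices of $R$ are *reserved*. A unit is *special* if it is a pair or a single vertex that is not typical. The vertices of a dense set that are neither reserved nor in a special unit are *ordinary*. Ordinary vertices are typical, and the special units of a dense set contain at most $11\xi\Delta$ vertices in total.

### 2.3 A randomized strategy

At any time a vertex is *active*, *retired* or *colored*. Initially all vertices are active. The *savings* of an active vertex are
$$s(v)=\#\{\text{neighbors of }v\text{ that are not active}\}-\#\{\text{marks received by }v\}.$$

During a round, a vertex is *free* if it is active and marked, and none of its neighbors has been colored in this round. Let $F_K$ denote the current set of free vertices in $R_K$. A dense set $K$ is *waiting* if $F_K\neq\emptyset$ and no vertex of $K$ has been colored in this round. To *serve* a waiting set $K$ is to color one vertex of $F_K$. We use two subroutines.

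- **Check.** While some waiting $K$ has $|F_K|<\rho/50$, serve it.
- **Offer $U$**, where $U$ is an unreserved vertex or a pair that forms a unit. While all of $U$ is free and some waiting $K$ disjoint from $U$ has $|F_K\setminus N(U)|<\rho/100$, serve that $K$. Then color $U$ if all of it is free. Finally, run Check.

Painter starts each round by running Check. She continues as follows, making all unspecified choices by a fixed rule.

1. Go through the marked active vertices of $S_0$. Each one in turn tosses a coin that shows heads with probability $p=\sigma/\Delta$. On heads, offer the vertex at once.
2. Offer the active vertices of $S_0$, in nonincreasing order of the number of marks received. Then offer the active vertices of $S_1$.
3. For each special unit that has active vertices, offer the set of them. Then offer the active ordinary vertices.
4. While there is a free reserved vertex, color one.
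5. While there is a free vertex, color one.
6. Go through the marked retired vertices in reverse order of retirement. Color each one that has no neighbor colored in this round.
7. While some active vertex has $s(v)\ge k$, retire it.

The vertices colored in a round are marked and independent. We say that an active vertex *gains* in a round if it stays uncolored and its savings after Step 5 exceed its savings before the round.

**Lemma 4.** *The following hold for all outcomes of the coins.*

1. *The savings of an active vertex do not decrease from round to round, and they lie in $[0,k-1]$ at the start of a round. A vertex gains in at most $k$ rounds.*
2. *A retired vertex does not fail.*
3. *If a vertex fails, it has at most $k$ active neighbors at the start of that round.*
4. *A vertex of $S_0$ that is free when it is offered gets colored.*

*Proof.* By Step 5, a marked active vertex that stays uncolored loses an active neighbor. Together with Step 7 this gives (1).

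Suppose that $v$ has $a$ active neighbors when it retires. It has then received at most $\Delta-a-k$ marks. By the order in Step 6, only these $a$ neighbors can block it later, each at most once. So $v$ stays uncolored in at most $\Delta-k<t$ rounds in which it is marked. This gives (2).

A vertex that is about to fail is therefore active and has $\Delta-k$ marks. Since $s(v)\ge0$, we get (3).

Every offer starts with $|F_K|\ge\rho/50$ for all waiting $K$. A vertex of $S_0$ has fewer than $\kappa\Delta\le\rho/100$ reserved neighbors, so the loop in its offer is not entered. This gives (4). ∎

The following lemma, proved in Section 4, does not use the randomness.

**Lemma 5.** *For all outcomes of the coins, no vertex outside $S_0$ fails.*

### 2.4 A local lemma for games

Consider a finite game tree whose inner nodes are *opponent nodes* and *chance nodes*. Each chance node has an *owner* and a probability distribution on its children. A *bad event* is a set of leaves together with a set of owners, called its *scope*. Its *risk* is the largest probability that the opponent can give to the event when he also controls all chance nodes whose owner is outside the scope.

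**Lemma 6.** *Suppose that there are finitely many bad events, that each scope meets at most $d\ge1$ other scopes, and that each risk is at most $1/(e(d+1))$. Then a player who controls all chance nodes has a strategy that avoids every bad event.*

We prove this in Section 6. In our application the opponent is Lister, the chance nodes are the tosses in Step 1, and a toss is owned by the vertex that makes it. The game stops when a vertex fails or all vertices are colored, so the tree is finite. In Section 5 we bound the risks.

**Lemma 7.** *For $v\in S_0$, consider the event that $v$ fails, with the vertices at distance at most two from $v$ as its scope. Its risk is at most $3\exp(-\lambda\Delta/24)$.*

### 2.5 Putting the pieces together

**Theorem 8.** *There is a constant $\varepsilon>0$ such that every graph $G$ with maximum degree $\Delta$ and clique number $\omega$ satisfies*
$$\chi_P(G)\le\lceil(1-\varepsilon)(\Delta+1)+\varepsilon\omega\rceil.$$
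*If $\omega\ge(1-\varepsilon)(\Delta+1)$, then $\chi_P(G)\le\lceil(\Delta+1+\omega)/2\rceil$.*

*Proof.* First consider the setting fixed at the start of this section. Each scope in Lemma 7 meets at most $2\Delta^4$ others, so Lemma 6 applies for large $\Delta$. Painter can thus choose the outcomes of the coins so that no vertex of $S_0$ fails. By Lemma 5 no other vertex fails. Hence $\chi_P(G)\le\Delta+1-k$ whenever $0\le k\le\varepsilon\Delta$ and $2k\le\Delta+1-\omega$.

The first bound follows with $k=\lfloor\varepsilon(\Delta+1-\omega)\rfloor$. For the second take $k=\lfloor(\Delta+1-\omega)/2\rfloor$. This is zero if $\Delta=0$, and otherwise it is at most $\varepsilon(\Delta+1)/2\le\varepsilon\Delta$. ∎

### 2.6 Standard tools

We need three known results.

- **Chernoff's bound.** If $X$ is binomial with mean at most $\mu$, then $\mathbb P[X\ge2\mu]\le e^{-\mu/3}$. If its mean is at least $\mu$, then $\mathbb P[X\le\mu/2]\le e^{-\mu/8}$. The first bound also holds for the number of heads in at most $\mu/p$ selected tosses, provided that each toss is selected before it is made.
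- **Lovász Local Lemma [9].** Consider finitely many events, each of probability at most $1/(e(d+1))$ and mutually independent of all but at most $d$ others. With positive probability none of them occurs.
- **Beck–Fiala rounding [1].** If every column of a real matrix $A$ has $\ell_1$-norm at most $b$, then for every $y\in[0,1]^n$ there is $y'\in\{0,1\}^n$ with $\|A(y'-y)\|_\infty\le b$.

## 3 Choosing the reserved vertices

Here we prove Lemma 3. Independent sampling is not sufficient for its first property. When $q_K$ is a constant, a constant number of outside vertices may cover $K$, and all of them are sampled with constant probability. We use rounding instead.

**Candidates.** Put each vertex outside $S$ into a set $D$ independently with probability $1/100$. We want every vertex of $S_1$ to have at least $\kappa\Delta/200\ge k$ neighbors in $D$, and every dense set to have at most $\Delta/50$ vertices in $D$. Each of these requirements is violated with probability $e^{-\Omega(\Delta)}$ and shares random choices with $O(\Delta^2)$ others. By the Lovász Local Lemma we can fix a set $D$ that meets all of them.

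Let $C_K$ be the set of eligible vertices of $K\setminus D$, and let $C=\bigcup_K C_K$. Then $|C_K|\ge0.97\Delta$, and every $R\subseteq C$ has property (3).

**Classes.** A *cross edge* is an edge that joins vertices of $C$ in different dense sets. As in Lovász's partition argument [14], split $C$ into 500 classes so that the number of cross edges inside classes is minimal. Moving a vertex to another class cannot reduce this number. Hence each $w\in C_K$ has at most $q_K/500$ cross edges into its own class.

**Rounding.** For $y\in[0,1]^C$, a dense set $K$ and a vertex $x\notin K$, define
$$f_K=\sum_{w\in C_K}y_w,\qquad g_{K,x}=\sum_{w\in C_K\cap N(x)}y_w,\qquad h_K=\frac1{q_K}\sum y_wy_{w'}.$$
The last sum runs over the cross edges $ww'$ with $w\in C_K$ and with ends in different classes. If $q_K=0$, there are no such edges and we put $h_K=0$.

Start with $y\equiv\beta$ and round the classes one after another. In the variables of a single class, all these functions are affine. A variable $y_w$ with $w\in C_K$ has coefficient $1$ in $f_K$ and at most $1$ in $h_K$. Since $w$ is typical, its coefficients in the functions $g$ sum to at most $2\xi\Delta$. The same holds for its coefficients in the functions $h_{K'}$ with $K'\ne K$.

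Each column therefore has norm at most $5\xi\Delta$. After 500 applications of Beck–Fiala rounding, $y$ is integral and each function has changed by at most $2500\xi\Delta\le\beta^2\Delta/2$. Initially $h_K\le\beta^2|C_K|$. So at the end
$$f_K\ge0.969\beta\Delta,\qquad g_{K,x}\le\beta|N(x)\cap K|+\beta^2\Delta,\qquad h_K\le2\beta^2\Delta.$$

**Pruning.** Call $w$ *chosen* if $y_w=1$. Discard every chosen $w\in C_K$ that has more than $q_K/500$ cross edges to chosen vertices of other classes. This removes at most $500h_K\le0.01\beta\Delta$ vertices from $K$, so at least $\rho$ chosen vertices remain. Let $R_K$ consist of $\rho$ of them.

Property (1) holds by construction. Property (2) follows from the bound on $g_{K,x}$, because $|N(x)\cap K|$ is at most $0.755\Delta$, and at most $0.3\Delta$ if $x$ lies in another dense set. ∎

## 4 Painting the dense sets

Here we prove Lemma 5. By Lemma 4(2), it suffices to consider vertices while they are active.

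Suppose that a vertex of $S_1$ is marked and stays uncolored. By the end of its offer, one of its neighbors has been colored, and this neighbor lies in $S\cup R$. By Lemma 3(3) this happens in at most $\Delta-k$ rounds, so the vertex does not fail.

For the rest of the section we fix a dense set $K$.

**Lemma 9.** *No reserved vertex of $K$ fails.*

*Proof.* Let $w\in R_K$. We count the rounds in which $w$ is active and marked and stays uncolored.

First take the rounds in which a vertex of $K$ is colored before Step 5. All active vertices of its unit are colored at that moment. So each unit accounts for at most one such round, and the unit $\{w\}$ accounts for none. By Lemma 2 there are at most $t-q_K/2-1$ such rounds.

In any other round, $K$ is waiting until $F_K$ becomes empty, which happens by the end of Step 4. There are two cases.

- No unreserved vertex is colored while $F_K\neq\emptyset$. Then $w$ is blocked by a vertex of $R\setminus K$. By Lemma 3(1), this happens in at most $q_K/250$ rounds.
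- Some offered set is colored while $F_K\ne\emptyset$. Consider the last such set. It is disjoint from $K$, so the rule for offers leaves at least $\rho/100$ vertices in $F_K$. All of them are then blocked by vertices of $R\setminus K$. There are at most $\rho q_K/250$ edges between $R_K$ and $R\setminus K$, and each is used in this way at most once. So this happens in at most $100q_K/250$ rounds.

The total is at most $t-q_K/2-1+101q_K/250<t$. ∎

Call a round *early* if at its start at most $\rho/20$ vertices of $R_K$ are not active.

**Lemma 10.** *The set $K$ is served at most $10k$ times in early rounds.*

*Proof.* It is served at most once per round. Suppose that it is served in an early round by coloring $z$. By Lemma 3(2), an offered set disjoint from $K$ has at most $0.8\rho$ neighbors in $R_K$. So $|F_K|\le0.81\rho$ just before $z$ is colored, whichever subroutine serves $K$.

At that moment no vertex of $K$ has been colored in this round. Hence at least $0.14\rho$ vertices of $R_K$ are active and not free. Since $z$ is typical, at least $\rho/10$ of them are adjacent to $z$. Each of these is unmarked or already has another neighbor colored in this round, so it gains. By Lemma 4(1), the vertices of $R_K$ gain at most $k\rho$ times in total. ∎

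**Lemma 11.** *No ordinary vertex of $K$ fails.*

*Proof.* Let $u$ be ordinary. At the start of an early round it has at least $0.95\rho-3\xi\Delta>k$ active neighbors. By Lemma 4(3) it does not fail in that round.

Suppose that $u$ is still active at the start of the first round that is not early. More than $\rho/20$ vertices of $R_K$ have ceased to be active. By Lemma 10, at least $\rho/20-3\xi\Delta-10k\ge k$ of them are neighbors of $u$ that were retired or were colored in Step 4. On the other hand, each mark of $u$ is matched by a neighbor colored in the same round before Step 4. Thus $s(u)\ge k$, which contradicts Lemma 4(1). ∎

**Lemma 12.** *No vertex in a special unit of $K$ fails.*

*Proof.* Let $B$ be a special unit, and let $A$ be the set of ordinary vertices of $K$ that are adjacent to all of $B$. Then
$$|A|\ge1.4\Delta-|K|-11\xi\Delta-\rho\ge\Delta/3.$$
Suppose that $y\in B$ is active at the start of some round. We claim that fewer than $2k$ vertices of $A$ have ceased to be active.

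Each retirement in $A$ added one to $s(y)$. Now take an earlier round in which $j\ge1$ active vertices of $A$ were colored. This happened in Step 3 after the offer of $B$, and that offer was not successful.

If $y$ was not free at the end of that offer, the round added at least $j$ to $s(y)$. If $y$ was free, the round added at least $j-1$. In the second case the other vertex of $B$ was active and not free, so it gained. By Lemma 4(1), the second case occurs at most $k$ times.

So at most $s(y)+k<2k$ vertices of $A$ are not active. Hence $y$ has more than $k$ active neighbors, and Lemma 4(3) applies. ∎

This completes the proof of Lemma 5.

## 5 Painting the sparse vertices

Here we prove Lemma 7. Fix $v\in S_0$ and put $N_0=N(v)\cap S_0$. Fix any strategy of an opponent who chooses the marks and also the outcomes of all tosses at distance more than two from $v$.

**Targets.** A round is *relevant* if at its start $v$ is active and has fewer than $\Delta-k$ marks. The *targets* of a relevant round are defined as follows, once the marks are known.

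- If $v$ is unmarked, they are the single marked active vertices of $N_0$.
- If $v$ is marked, they are the nonadjacent pairs of such vertices.

The round is *lucky* if, for some target $T$, the vertices of $T$ are exactly the vertices of $N(v)\cup N(T)$ that toss heads. These events are disjoint for different targets, and they involve only tosses in the scope. Since $(1-p)^{3\Delta}\ge1/2$, the conditional probability of a lucky round, given the past and the marks, is at least
$$\pi=\frac12\sum_{T\text{ target}}p^{|T|}.$$
Let $\Pi$ be the sum of $\pi$ over all relevant rounds, and let $L$ be the number of lucky rounds.

**Three unlikely events.** Call a toss *spoiled* if a reserved neighbor of its owner has already been colored in that round. Consider the following events.

- $E_1$: $\Pi\ge\lambda\Delta$ and $L<\lambda\Delta/2$.
- $E_2$: the vertices of $N_0$ toss at least $2\sigma\Delta$ heads.
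- $E_3$: at least $\lambda\Delta/4$ spoiled tosses of vertices in $N_0$ show heads.

A relevant round multiplies the running value of $2^{-L}e^{\Pi/2}$ by a factor whose conditional mean is at most $(1-\pi/2)e^{\pi/2}\le1$. On $E_1$ the final value exceeds $e^{\lambda\Delta/7}$. By Markov's inequality, $\mathbb P[E_1]\le e^{-\lambda\Delta/7}$.

The vertices of $N_0$ make at most $\Delta^2$ tosses, so $\mathbb P[E_2]\le e^{-\sigma\Delta/3}$.

Each vertex of $N_0$ has fewer than $\kappa\Delta$ reserved neighbors, so at most $\kappa\Delta^2$ of these tosses are spoiled. Whether a toss is spoiled is known before it is made. Since $p\kappa\Delta^2\le\lambda\Delta/8$, we get $\mathbb P[E_3]\le e^{-\lambda\Delta/24}$.

Lemma 7 now follows from the next statement.

**Lemma 13.** *If none of $E_1,E_2,E_3$ occurs, then $v$ does not fail.*

*Proof.* Suppose that $v$ fails. Then it is still active after the last relevant round, and so it gains in fewer than $k$ relevant rounds.

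In a lucky round, no neighbor of the successful target tosses heads. By Lemma 4(4), the whole target is colored in Step 1 unless one of its tosses is spoiled. If the whole target is colored, then $v$ gains. Since $E_3$ does not occur, $L<k+\lambda\Delta/4\le\lambda\Delta/2$. Since $E_1$ does not occur, $\Pi<\lambda\Delta$.

Let $Y_1$ and $Y_2$ be the numbers of targets of size one and two, summed over all relevant rounds. We conclude that
$$Y_1<\frac{2\lambda\Delta}{p}\le\frac{\xi^4\Delta^2}{20},\qquad Y_2<\frac{2\lambda\Delta}{p^2}=\frac{\xi^4\Delta^3}{20}.\tag{1}$$

For $i\le\Delta-k$, consider the round in which $v$ receives its $i$-th mark. By Lemma 4(4), some neighbor $u_i$ is colored before $v$ is offered in Step 2. The vertices $u_i$ are distinct. Fewer than $\kappa\Delta$ of them are reserved. Fewer than $2\sigma\Delta$ are vertices of $S_0$ colored in Step 1, since $E_2$ does not occur. Each remaining $u_i$ precedes $v$ in Step 2, so it lies in $N_0$ and has at least $i$ marks at that time.

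Put $h=\lceil\xi^2\Delta/4\rceil$, and let $W$ be the set of the remaining $u_i$ with $i\ge h$. Then
$$|N(v)\setminus W|\le k+h+\kappa\Delta+2\sigma\Delta\le\xi^2\Delta/2.$$
Since $v$ is sparse, $W$ contains at least $\xi^2\Delta^2/2$ nonadjacent pairs.

Suppose that $u_i\in W$ is unmarked in $b$ of the first $i$ rounds in which $v$ is marked. It still has at least $i$ marks when it is colored, so it was a target of size one at least $b$ times.

Now consider the first $h$ rounds in which $v$ is marked. All vertices of $W$ are active at the start of these rounds, and by the previous paragraph they are unmarked in them at most $Y_1$ times in total. Each such absence removes at most $\Delta$ pairs from the targets. Therefore
$$Y_2\ge h\cdot\frac{\xi^2\Delta^2}{2}-\Delta Y_1\ge\Big(\frac18-\frac1{20}\Big)\xi^4\Delta^3,$$
which contradicts (1). ∎

## 6 From random coins to a winning strategy

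Here we prove Lemma 6. The facts in Lemma 14 are known [20, 19], and the step at a chance node follows the rounding argument of [10]. We give all proofs.

Let $\mathcal B$ be the set of bad events. For $i\in\mathcal B$, let $\Gamma(i)$ consist of $i$ and the events whose scope meets that of $i$. For a vector $r\in[0,1]^{\mathcal B}$ and a set $J\subseteq\mathcal B$, define
$$Z_J(r)=\sum_I\prod_{i\in I}(-r_i),$$
where $I$ runs over the subsets of $J$ with pairwise disjoint scopes. For $i\in J$ we have
$$Z_J=Z_{J\setminus\{i\}}-r_i\,Z_{J\setminus\Gamma(i)}.\tag{2}$$
Call $r$ *admissible* if $Z_J(r)>0$ for all $J$.

**Lemma 14.**

1. *If all $r_i\le1/(e(d+1))$, then $r$ is admissible.*
2. *If $r$ is admissible and $0\le r'\le r$, then $r'$ is admissible.*
3. *If $r$ is admissible and $Z_{\mathcal B}$ is positive on the segment from $r$ to $r'\in[0,1]^{\mathcal B}$, then $r'$ is admissible.*

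*Proof.* For (1), put $a=1/(d+1)$, so that $r_i\le a(1-a)^d$. We show by induction on $|J|$ that $Z_J\ge(1-a)Z_{J\setminus\{i\}}>0$ for all $i\in J$. Applying the induction hypothesis at most $d$ times gives $Z_{J\setminus\Gamma(i)}\le(1-a)^{-d}Z_{J\setminus\{i\}}$. Identity (2) completes the step.

For the second claim, lower one coordinate at a time. By identity (2), no $Z_J$ decreases.

For the third claim, suppose that some point of the segment is not admissible, and take the first one. There all $Z_J$ are nonnegative and one of them is zero. By identity (2), $Z_J$ does not increase when $J$ grows. Hence $Z_{\mathcal B}\le0$ at this point, a contradiction. ∎

*Proof of Lemma 6.* Let $r_i(x)$ be the risk of event $i$ in the game that starts at node $x$. At a leaf it is the indicator of the event. At a chance node whose owner is in the scope of $i$, it is the mean of its values at the children. At every other inner node it is their maximum.

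We maintain that $r(x)$ is admissible at the current node. This holds at the root by Lemma 14(1). A move of the opponent increases no coordinate, so it preserves admissibility by Lemma 14(2).

Let $x$ be a chance node, and let $Q$ be the set of events whose scope contains its owner. For a child $y$, let $r^y$ be the vector that agrees with $r(y)$ on $Q$ and with $r(x)$ elsewhere. The mean of $r^y$ over a random child is $r(x)$.

No monomial of $Z_{\mathcal B}$ contains two coordinates from $Q$, so $Z_{\mathcal B}$ is jointly affine in these coordinates. Hence some child $y$ has $Z_{\mathcal B}(r^y)\ge Z_{\mathcal B}(r(x))>0$, and $Z_{\mathcal B}$ is positive on the segment between the two vectors. By Lemma 14(3), $r^y$ is admissible. Since $r(y)\le r^y$, so is $r(y)$. The player moves to $y$.

At the final leaf we have $1-r_i=Z_{\{i\}}>0$ for every $i$. So no bad event occurs. ∎

## References

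1. J. Beck and T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.*, 1981.
2. A. Bernshteyn and E. Lee. Weak degeneracy of graphs. *J. Graph Theory*, 2023.
3. M. Bonamy, T. Perrett and L. Postle. Colouring graphs with sparse neighbourhoods: bounds and applications. *J. Combin. Theory Ser. B*, 2022.
4. P. Bradshaw and J. A. Zeng. Paintability of $r$-chromatic graphs. arXiv:2403.11888.
5. D. W. Cranston and L. Rabern. Painting squares in $\Delta^2-1$ shades. arXiv:1311.1251.
6. M. Delcourt and L. Postle. On the list coloring version of Reed's conjecture. *Electron. Notes Discrete Math.*, 2017.
7. L. Duraj, G. Gutowski and J. Kozik. Chip games and paintability. *Electron. J. Combin.*, 2016.
8. Z. Dvořák, R. J. Kang and D. Mikšaník. On Borodin–Kostochka conjecture for correspondence coloring. arXiv:2603.14427.
9. P. Erdős and L. Lovász. Problems and results on 3-chromatic hypergraphs and some related questions. In *Infinite and Finite Sets*, 1975.
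10. N. J. A. Harvey, P. Srivastava and J. Vondrák. Computing the independence polynomial: from the tree threshold down to the roots. arXiv:1608.02282.
11. J. Hladký, D. Král' and U. Schauz. Brooks' theorem via the Alon–Tarsi theorem. *Discrete Math.*, 2010.
12. E. Hurley, R. de Joannis de Verclos and R. J. Kang. An improved procedure for colouring graphs of bounded local density. *Adv. Comb.*, 2022.
13. H. Kierstead and L. Rabern. Extracting list colorings from large independent sets. arXiv:1512.08130.
14. L. Lovász. On decomposition of graphs. *Studia Sci. Math. Hungar.*, 1966.
15. M. Molloy and B. Reed. *Graph Colouring and the Probabilistic Method*. Springer, 2002.
16. W. Pegden. Highly nonrepetitive sequences: winning strategies from the local lemma. *Random Structures Algorithms*, 2011.
17. B. Reed. $\omega$, $\Delta$, and $\chi$. *J. Graph Theory*, 1998.
18. U. Schauz. Mr. Paint and Mrs. Correct. *Electron. J. Combin.*, 2009.
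19. A. D. Scott and A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma. *J. Stat. Phys.*, 2005.
20. J. B. Shearer. On a problem of Spencer. *Combinatorica*, 1985.
21. X. Zhu. On-line list colouring of graphs. *Electron. J. Combin.*, 2009.

## Appendix A: The dense decomposition

We prove Lemma 1. Let $v$ be a vertex that is not sparse. By regularity, at most $\Delta+2\xi^2\Delta^2\le3\xi^2\Delta^2$ edges leave $N(v)$. Put
$$K(v)=\{u:\ |N(u)\cap N(v)|\ge3\Delta/4\},$$
and note that $v\in K(v)$. Counting the edges that leave $N(v)$ gives
$$|K(v)\setminus N(v)|\le4\xi^2\Delta,\qquad |N(v)\setminus K(v)|\le12\xi^2\Delta.$$
These bounds imply properties (1) and (2). At most $3\xi\Delta$ vertices of $N(v)$ have more than $\xi\Delta$ neighbors outside $N(v)$. All other vertices of $N(v)\cap K(v)$ are typical, which gives (3).

As long as some vertex $v$ that is not sparse is uncovered, add $K(v)$ as a dense set. The vertices left uncovered form $S$.

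It remains to show that the dense sets are disjoint. Suppose that $K(v)$ meets an earlier set $K(v')$. Then $|N(v)\cap N(v')|\ge\Delta/2$. Since $v\notin K(v')$, we also have $|N(v)\setminus N(v')|>\Delta/4$. At least $\Delta^2/8-\xi^2\Delta^2$ edges join these two parts of $N(v)$. All of them leave $N(v')$, which is impossible. ∎

## Appendix B: The weight one half is best possible

We recall a standard example. By the classical lower bounds on Ramsey numbers, there are triangle-free graphs on $2j$ vertices with independence number $o(j)$. Take the complement of such a graph and join it completely to a clique on $\Delta+1-2j\ge1$ vertices.

The resulting graph has maximum degree $\Delta$ and clique number $\omega=\Delta+1-2j+o(j)$. A color class contains at most two of the $2j$ vertices, so
$$\chi_P\ge\chi\ge\Delta+1-j=\Delta+1-\Big(\frac12+o(1)\Big)(\Delta+1-\omega).$$
Letting $j\to\infty$ with $j=o(\Delta)$ shows that the weight $1/2$ on $\omega$ in Theorem 8 cannot be increased.
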